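\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}

\title{On the degrees of generators of phylogenetic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The phylogenetic semigroup of a graph with first Betti number $g$ is known to be generated in degree at most $g+1$. Whether this is optimal for odd $g\ge5$ was left open by Buczy\'nska, Buczy\'nski, Kubjas and Micha\l{}ek. We show that the optimal bound for these $g$ is $g$, and that no graph has a minimal generator of even degree above six. We find all the degrees that occur for each $g$. For every $d\ne4,6$ we also characterise, by a subgraph condition, the graphs with a minimal generator of degree $d$.
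\end{abstract}

{\footnotesize\noindent\textbf{keywords:} phylogenetic semigroup, graph labellings, Hilbert basis, perfect matchings, Tutte's theorem.}

\section{Introduction}

In what follows $\G$ is a finite graph, possibly with loops and parallel edges. Its \textbf{phylogenetic semigroup} $\tau(\G)$ is a graded semigroup of integer labellings of the edges, recalled in \S\ref{sect_def}. For a tree it defines the toric variety of the Cavender--Farris--Neyman model \cite{BW}. Buczy\'nska \cite{Bu} extended the construction to trivalent graphs, and Buczy\'nska, Buczy\'nski, Kubjas and Micha\l{}ek \cite{BBKM} extended it to all graphs. In the trivalent case the labellings also count Bohr--Sommerfeld fibres \cite{JW}, and the semigroup algebra is a degeneration of an algebra of $SL_2$ conformal blocks \cite{Ma}.

Our subject is the set of degrees of the minimal generators of $\tau(\G)$. Let $g$ be the first Betti number of $\G$. The case $g=0$ was settled in \cite{BW,DBM}, and the trivalent case with $g=1$ in \cite{Bu}. The main theorem of \cite{BBKM} says that every minimal generator has degree at most $g+1$. That paper shows that the bound is attained if $g$ is even or $g\in\{1,3\}$, and leaves open whether it is attained for odd $g\ge5$. Kubjas \cite{Ku} went on to describe the generators of degree two on trivalent graphs and to find the maximal degree for every graph with $g\le2$. She suggested that in general this degree depends on how well the cycles are separated from each other.

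Our first result is a bound in even degrees that does not depend on the graph. It is proved in Section~\ref{sect_even}. For caterpillar graphs, elements of even degree at least $6$ were shown to decompose in \cite{BBKM}.

\begin{thm}\label{thm_even}
Let $\G$ be any graph. Every element of $\tau(\G)$ of even degree $d\ge8$ is the sum of an element of degree $4$ and an element of degree $d-4$.
\end{thm}

Together with an analysis of degree six, this gives the full list of degrees for each $g$.

\begin{thm}\label{thm_pairs}
Let $g\ge0$ and $d\ge1$. There is a graph with first Betti number $g$ whose phylogenetic semigroup has a minimal generator of degree $d$ if and only if one of the following holds:
\[
d\text{ is odd and }g\ge d-1;\qquad d=2,\ g\ge1;\qquad d=4,\ g\ge3;\qquad d=6,\ g\ge6.
\]
\end{thm}

\begin{cor}
Among all graphs with first Betti number $g$, the largest degree of a minimal generator is
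\[
\begin{cases} g+1&\text{if $g$ is even or $g\in\{1,3\}$},\\ g&\text{if $g\ge5$ is odd}.\end{cases}
\]
\end{cor}

For an individual graph the Betti number can be replaced by a finer invariant, in line with Kubjas's suggestion.

\begin{defin}
Let $q\ge2$. A \textbf{$q$-candelabrum} in $\G$ is a subgraph made of a tree with exactly $q$ vertices of valency one, its \textbf{tips}, and of pairwise vertex-disjoint cycles, each meeting the tree in a single tip and nowhere else. Every tip must lie on one of the cycles, except that one tip may instead be a leaf of $\G$. Let $c(\G)$ be the largest $q$ for which $\G$ contains a $q$-candelabrum, and let $c(\G)=1$ if there is none.
\end{defin}

Removing branches shows that $\G$ contains a $q$-candelabrum for all $2\le q\le c(\G)$. Moreover $\G$ has $c(\G)-1$ vertex-disjoint cycles, so $c(\G)\le g+1$.

\begin{thm}\label{thm_graph}
Let $\G$ be any graph.
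\begin{enumerate}
\item Let $d$ be odd or $d=2$. Then $\tau(\G)$ has a minimal generator of degree $d$ if and only if $c(\G)\ge d$.
\item It has a minimal generator of degree $4$ if $c(\G)\ge4$, and only if $c(\G)\ge3$.
\item It has a minimal generator of degree $6$ only if $c(\G)\ge6$ and $\G$ contains six vertex-disjoint cycles.
\end{enumerate}
\end{thm}

The necessary conditions are proved in Section~\ref{sect_upper}, and the generators are constructed in Section~\ref{sect_sharp}.

\begin{cor}\label{cor_graph}
The largest degree of a minimal generator of $\tau(\G)$ is $c(\G)$ if $c(\G)\in\{1,2,4,5\}$, and it is the largest odd integer not exceeding $c(\G)$ if $c(\G)\ge7$. It is $3$ or $4$ if $c(\G)=3$, and $5$ or $6$ if $c(\G)=6$.
\end{cor}

For instance, $K_{3,n}$ with $n\ge2$ has $g=2n-2$, but it has no leaves and no two disjoint cycles, so its semigroup is generated in degree one. We do not characterise the graphs with $c(\G)=3$ that have a generator of degree $4$, nor those with $c(\G)\ge6$ that have one of degree $6$. Section~\ref{sect_examples} shows that $c(\G)$ alone does not decide these cases.

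The results are modelled on the theory of factors of regular graphs. Petersen \cite{Pe} proved that a regular graph of positive even degree has a $2$-factor. Hanson, Loten and Toft \cite{HLT} proved that for odd $d\ge3$ a $d$-regular graph with fewer than $d$ bridges has one, and examples going back to Sylvester show that this is sharp; see \cite{KRTWZ}. Our main tool is Tutte's matching theorem \cite{T47}. We apply it through gadgets in the manner of \cite{T54}, and we estimate odd cuts of a fractional matching as in Edmonds's description of the matching polytope \cite{Ed}.

\section{The semigroup and its local description}\label{sect_def}

Every edge consists of two half-edges. A \textbf{leaf} is a vertex of valency one, and its edge is a \textbf{leaf edge}. The other vertices are \textbf{inner}, and they form the set $\N$. We write $H(v)$ for the set of half-edges at $v$. A graph is \textbf{trivalent} if all its inner vertices have valency three. Loops and pairs of parallel edges count as cycles. We discard isolated vertices and edges joining two leaves, as they do not affect any of our statements.

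\begin{defin}
A \textbf{sheet} at $v\in\N$ is a vector in $\{0,1\}^{H(v)}$ with an even number of ones. The degree $d$ part $\tau(\G)_d$ of the phylogenetic semigroup consists of the labellings $\omega$ of the edges such that, for each $v\in\N$, the induced vector $\omega_v\in\ZZ^{H(v)}$ is a sum of $d$ sheets. Labels and degrees add.
\end{defin}

This agrees with the definition in \cite[\S2]{BBKM}, where $\G$ is cut open into a tree. Indeed, on a tree every element of degree $d$ is a sum of $d$ elements of degree one (\cite{DBM}, see \cite[\S3]{BBKM}). Conversely, on a tree decompositions into sheets can be glued one edge at a time.

Fix $\omega\in\tau(\G)_d$. A \textbf{summand} of degree $k$ is an $\alpha\in\tau(\G)_k$ with $\omega-\alpha\in\tau(\G)_{d-k}$. The minimal generators are the \textbf{indecomposable} elements, those with no summand of degree $0<k<d$. A \textbf{local summand} of degree $k$ at $v$ is a sum $\alpha_v$ of $k$ sheets such that $\omega_v-\alpha_v$ is a sum of $d-k$ sheets. A family $(\alpha_v)_{v\in\N}$ is \textbf{consistent} if it gives equal values to the two halves of every non-leaf edge. Thus summands are the consistent families of local summands.

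At a vertex of valency three the sheets are $000$, $011$, $101$, $110$. They are affinely independent, so each sheet $s$ has a well-defined \textbf{multiplicity} $m(s)$ in $\omega_v$. A local summand is then a choice of $k$ of the $d$ sheets.

\subsection{Active edges}

An edge $e$, and each of its halves, is \textbf{active} if $0<\omega(e)<d$. On an inactive edge every local summand of degree $k$ takes the same value, $0$ or $k$. Let $\G_\omega$ be the subgraph formed by the active edges. Distinct sheets differ in at least two places, so every vertex of valency one in $\G_\omega$ is a leaf of $\G$. In any decomposition of $\omega_v$ into sheets we have:
\begin{equation}\label{eq_differ}
\text{if $h,h'\in H(v)$ are active, then some two of the sheets differ at both $h$ and $h'$.}
\end{equation}
To see this, take two sheets differing at $h$. If they agree at $h'$, any sheet differing from them at $h'$ differs from one of them at $h$.

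Delete all bridges of $\G_\omega$. A component of what remains is an \textbf{end} if it meets exactly one bridge. An end either is a leaf of $\G$ or contains a cycle. For a component $K$ of $\G_\omega$, let $n(K)$ be the number of its ends containing a cycle, increased by one if $K$ contains a leaf.

\begin{lem}\label{lem_ends}
If $n(K)\ge3$, then $c(\G)\ge n(K)$.
\end{lem}
\begin{proof}
Choose $n(K)$ ends, at most one of them a leaf. In each chosen end other than the leaf, take a cycle and a shortest path to it from the bridge of that end. Deleting the chosen ends from $K$ leaves a non-empty connected graph, in which we join their bridges by a minimal tree. The union is a candelabrum.
\end{proof}

\subsection{Reduction to trivalent graphs}

We refine the vertex splitting of \cite[Lem.~4.1]{BBKM} so that it preserves the ends.

\begin{lem}\label{lem_trivalent}
Let $\omega\in\tau(\G)_d$ with $d\ge3$. There are a trivalent graph $\G'$ and $\omega'\in\tau(\G')_d$ such that every summand of $\omega'$ restricts to a summand of $\omega$ of the same degree. Moreover, there is a bijection between the components of $\G_\omega$ and $\G'_{\omega'}$ preserving the number of leaves and the number of ends containing a cycle.
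\end{lem}
\begin{proof}
At a vertex of valency two attach a leaf edge labelled $0$. If $v$ has valency at least four, move two half-edges $h_1,h_2$ to a new vertex $v'$ and join $v'$ to $v$ by a new edge $f$. Decompose $\omega_v$ into sheets and give each sheet $s$ the value $s(h_1)+s(h_2)\bmod2$ on $f$. This extends $\omega$ to the new graph. Summands restrict to summands, because sheets at $v$ and $v'$ with equal values on $f$ can be glued. It remains to make the choices so that the ends are preserved.

If some half-edge at $v$ is inactive, take it as $h_1$. Then $\G_\omega$ is unchanged or has one edge subdivided.

Suppose all half-edges at $v$ are active. If $v$ lies on a cycle of $\G_\omega$, take $h_1$ on this cycle and $h_2$ off it. Otherwise choose them freely. We can make $f$ active. Indeed, if all sheets have the same value on $f$, pick $h_3\ne h_1,h_2$ at $v$, take two sheets differing at $h_1$ and $h_3$ by \eqref{eq_differ}, and switch both entries in both sheets. This keeps $\omega_v$ and changes the value on $f$ of exactly two of the $d\ge3$ sheets. Now either $f$ lies on an active cycle, or $v$ and $v'$ each meet at least three bridges and no other edges. In both cases the ends are preserved. Repeating the procedure gives $\G'$.
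\end{proof}

\section{An obstruction to summands}\label{sect_tutte}

In this section $\G$ is trivalent. We express the existence of a consistent family as a matching problem.

\begin{defin}
Let $H$ be a three-element set. A \textbf{gadget} is a graph on a set of nodes $I\sqcup H$ with no edges inside $H$. A \textbf{state} is a set of its edges covering each node of $I$ exactly once. The \textbf{output} of a state is its vector of valencies on $H$. A non-empty set $L\subset\ZZ^H$ is \textbf{realisable} if it is a translate of the set of outputs of a gadget.
\end{defin}

Write $\mathbf 1_h$ for the unit vector of $h\in H$.

\begin{lem}\label{lem_real}
Realisability is preserved by Minkowski sums and by changing the sign of a coordinate. Every non-empty subset of an octahedron $\{p\pm\mathbf 1_h:h\in H\}$ is realisable, and so is every non-empty set of sheets.
\end{lem}
\begin{proof}
For a sum, take two gadgets sharing only $H$. To change the sign at $h$, subdivide every edge at $h$ by a new node of $I$. For a subset of an octahedron take one node $i$, an edge from $i$ to $h$ for each $p+\mathbf 1_h$ in the subset, and a subdivided edge from $i$ to $h$ for each $p-\mathbf 1_h$. The three sheets other than $s$ lie in the octahedron centred at $(1,1,1)-s$. Finally, a triangle whose nodes are joined to the three distinct elements of $H$ has as outputs the vectors $(1,1,1)-s$ for all four sheets $s$.
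\end{proof}

For a set $F$ of edges and a vector $\alpha_v\in\ZZ^{H(v)}$, let $\alpha_v(F)$ be the sum of the entries at the half-edges belonging to $F$. Call $F$ \textbf{admissible} if it contains all leaf edges or none. Every $\omega_v$ has even coordinate sum and non-leaf edges are counted twice, so
\begin{equation}\label{eq_parity}
\sum_{v\in\N}\omega_v(F)\equiv0\pmod2\qquad\text{for admissible $F$ and $\omega\in\tau(\G)$.}
\end{equation}

\begin{prop}\label{prop_barrier}
For each $v\in\N$ let $L_v\subset\ZZ^{H(v)}$ be a realisable set of vectors with even coordinate sum, and let $\alpha_v$ be a random element of $L_v$. Assume that the family $(\EE\alpha_v)$ is consistent, but that $\prod_vL_v$ contains no consistent family. Then there are pairwise disjoint admissible sets $F_1,\dots,F_q$ and functions $\pi_i:\N\to\ZZ_2$ with $\sum_v\pi_i(v)=1$ such that
\[
\gamma_1+\dots+\gamma_q\ge2,\qquad\text{where}\quad
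\gamma_i=1-\sum_{v\in\N}\PP\bigl(\alpha_v(F_i)\not\equiv\pi_i(v)\bmod 2\bigr).
\]
\end{prop}
\begin{proof}
Choose signs $\sigma(h)=\pm1$ that are opposite on the two halves of each non-leaf edge. By Lemma~\ref{lem_real} there are gadgets on $I_v\sqcup H(v)$ and integers $r(h)$ such that the outputs at $v$ are the vectors $(r(h)+\sigma(h)\beta(h))_h$ with $\beta\in L_v$. Fix one state for each $\beta$, so that $\alpha_v$ determines a random state. For a non-leaf edge $e$ with halves $h,h'$ put $b(e)=r(h)+r(h')$. This is the sum of the expected outputs at $h$ and $h'$, so $b(e)\ge0$.

We build a graph $X$. Its nodes are those of all the sets $I_v$, together with the following \emph{classes}:
\begin{itemize}
\item an independent set $T_e$ of $b(e)$ nodes for each non-leaf edge $e$;
\item one clique $T_\infty$, whose size is at least two, exceeds the total number of gadget edges, and has the parity of the sum of $r(h)$ over the leaf edges.
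\end{itemize}
Keep the gadget edges inside each $I_v$. Replace a gadget edge $ih$ by edges from $i$ to all nodes of $T_e$, where $e$ is the edge of $h$, or to all nodes of $T_\infty$ if $e$ is a leaf edge. A perfect matching of $X$ would give a consistent family in $\prod L_v$, so there is none. Counting valencies in a state gives $|I_v|\equiv\sum_{h\in H(v)}r(h)\pmod 2$, so $X$ has an even number of nodes.

Tutte's theorem \cite{T47} says that a graph without a perfect matching has a set $A$ of nodes whose removal leaves more than $|A|$ components of odd size. By parity, $X-A$ then has at least $|A|+2$ odd components. Choose $A$ minimal with this property. Each class is then contained in $A$ or disjoint from it. Otherwise take $a\in A$ and $a'\notin A$ in one class. All neighbours of $a$ outside $A$ lie in the component of $a'$, so removing $a$ from $A$ loses at most one odd component, contrary to minimality.

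Give each gadget edge the probability that it belongs to the random state, and divide this weight equally among its copies in $X$. If $T_e$ is empty, the gadget edges at the halves of $e$ have probability zero. Every node outside $T_\infty$ now has total weight $1$, and a suitable constant weight on the edges of the clique achieves the same on $T_\infty$. Let $x(U)$ be the weight of the edges leaving a set $U$ of nodes. All edges leaving a component of $X-A$ go to $A$, so
\[
\sum_{U\text{ odd component}}(1-x(U))\ge2.
\]
Components with one node contribute $0$, and we omit them. Any other component $U$ contains every class that it meets.

For such $U$, let $F$ consist of the non-leaf edges $e$ with $\emptyset\ne T_e\subset U$, together with all leaf edges if $T_\infty\subset U$. Different components give disjoint admissible sets. Let $H_F(v)$ be the set of half-edges of $F$ at $v$, and put
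\[
\pi(v)=|U\cap I_v|+\sum_{h\in H_F(v)}r(h)\bmod2.
\]
Then $\sum_v\pi(v)\equiv|U|\equiv1$. In the random state at $v$, the valencies of the nodes of $(U\cap I_v)\cup H_F(v)$ add up to $\pi(v)+\alpha_v(F)$ modulo $2$. Whenever this is odd, some edge of the state leaves that set, and its copies in $X$ leave $U$. Hence $x(U)\ge\sum_v\PP(\alpha_v(F)\not\equiv\pi(v))$, which proves the proposition.
\end{proof}

\section{The upper bound in even degrees}\label{sect_even}

Here we prove Theorem~\ref{thm_even}. The idea is to choose random local summands whose parities follow those of $\omega$.

\begin{lem}\label{lem_four}
Let $v$ have valency three, let $d\ge8$ be even, and put $\lambda=4/d$. There are a realisable set $L_v$ of local summands of degree $4$ and a random $\alpha_v\in L_v$ with $\EE\alpha_v=\lambda\omega_v$, such that modulo $2$ the vector $\alpha_v$ equals $\omega_v$ on an event of probability $\lambda$ and equals $0$ outside it.
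\end{lem}
\begin{proof}
We take $L_v=S_1+S_2+S_3+S_4$, where the $S_j$ are non-empty sets of sheets. This set is realisable. It consists of local summands provided that each sheet $s$ lies in at most $m(s)$ of the sets $S_j$, which is automatic if $m(s)\ge4$. Put $n=d/2$. The number of odd multiplicities is $0$, $2$ or $4$, and $\omega_v\equiv0\pmod2$ unless it is $2$.

Suppose it is $0$ or $2$. Group the $d$ sheets into $n$ ordered couples of equal sheets, with one mixed couple in the second case. The sum of the mixed couple is congruent to $\omega_v$. Assign the couples to the unit intervals $[j,j+1)$ in $[0,n)$. Choose $t$ uniformly in $[0,n/2)$, and let $\alpha_v$ be the sum of the two couples at $t$ and $t+n/2$. These are distinct, and each couple is used with probability $2/n=\lambda$. So the mean and the parities are as required.

Let $S_1$ and $S_2$ consist of the first and the second members of the couples whose intervals meet $[0,n/2)$. Define $S_3$ and $S_4$ likewise from $[n/2,n)$. Each of the $d$ sheets is used for one set only, except for the members of the middle couple when $n$ is odd. If some $m(s)\ge4$, we put a couple $(s,s)$ in the middle, and the condition on the $S_j$ holds.

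Suppose all four multiplicities are odd. Set aside one copy of each sheet, apply the construction above to the remaining $n-2\ge2$ couples, and then add the four copies to the sets $S_j$, one to each. With probability $\lambda$ let $\alpha_v=(2,2,2)$, the sum of the four copies. Otherwise choose two couples as above. A given couple is used with probability $(1-\frac2n)\frac2{n-2}=\lambda$, and $\alpha_v$ is always even.

There remains the case where $n$ is odd and all multiplicities are at most $3$. Then $d=10$. Name the sheets $p,q,r,s$ in order of decreasing multiplicity.
\begin{itemize}
\item For $(3,3,2,2)$ use the first construction with the order $pp,rr,pq,qq,ss$. It gives the sets $\{p,r\}$, $\{p,q,r\}$, $\{p,q,s\}$, $\{q,s\}$, which satisfy the condition.
\item For $(3,3,3,1)$ take the sets $\{p,q\}$, $\{q,r\}$, $\{p,r\}$, $\{p,q,r,s\}$. Let $\alpha_v=p+q+r+s$ with probability $2/5$, and let it be each of $2p+2q$, $2q+2r$, $2p+2r$ with probability $1/5$.\qedhere
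\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_even}]
By Lemma~\ref{lem_trivalent} we may assume that $\G$ is trivalent. Suppose $\omega$ has no summand of degree $4$, and apply Proposition~\ref{prop_barrier} to the data of Lemma~\ref{lem_four}. We obtain a contradiction by showing that every $\gamma_i\le0$.

Let $W$ be the set of $v$ with $\omega_v(F_i)$ odd. The probability that $\alpha_v(F_i)$ is odd equals $\lambda$ for $v\in W$ and $0$ otherwise. If $\pi_i(v)=1$ for some $v\notin W$, this vertex alone gives $\gamma_i\le0$. If not, $\pi_i$ takes the value $1$ at an odd number of vertices of $W$, while $|W|$ is even by \eqref{eq_parity}. So $\pi_i$ takes both values on $W$, and $\gamma_i\le1-(1-\lambda)-\lambda=0$.
\end{proof}

\section{The upper bound for a given graph}\label{sect_upper}

This section proves the necessary conditions in Theorem~\ref{thm_graph}. The main step is the following.

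\begin{prop}\label{prop_two}
Suppose $\omega\in\tau(\G)_d$, with $d\ge3$, has no summand of degree $2$. Then some component $K$ of $\G_\omega$ has $n(K)\ge d$ if $d\ne4$, and $n(K)\ge3$ if $d=4$.
\end{prop}

With Lemma~\ref{lem_ends}, this gives the necessary conditions for odd $d\ge3$ and for $d=4$. There is nothing to prove for $d=1$. Degrees $6$ and $2$ are treated afterwards.

\subsection{Summands of degree two}

At one type of vertex, Lemma~\ref{lem_real} does not provide a gadget for the local summands of degree two. (Natural local constraints need not have matching gadgets; compare \cite{KKR}.) We get round this by enlarging the set. The exchange argument below is of the kind used in \cite[\S3]{BBKM} and in the theory of jump systems \cite{BC}.

\begin{lem}\label{lem_enlarge}
Suppose $\G$ is trivalent and $\omega$, of degree $d\ge3$, has no summand of degree $2$. Then there are realisable sets $L_v$ of sums of two sheets, containing all local summands of degree $2$, such that $\prod L_v$ contains no consistent family.
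\end{lem}
\begin{proof}
Given capacities $\kappa_v(s)\in\{0,1,2\}$, let $L_v$ consist of the sums of two sheets in which each $s$ is used at most $\kappa_v(s)$ times. Start with $\kappa_v(s)=\min(m(s),2)$.

If no capacity at $v$ is $2$, then $L_v$ lies in the octahedron centred at $(1,1,1)$. If some capacity is $2$ and at most two are $1$, then $L_v=S_1+S_2$, where both sets contain the sheets of capacity $2$ and each receives at most one sheet of capacity $1$. In both cases $L_v$ is realisable. It therefore suffices to show that at a vertex $v$ with capacities $(2,1,1,1)$, one of the ones can be raised to $2$ without creating a consistent family. We can then treat such vertices one after another.

Let $M\subset\ZZ^{H(v)}$ be the set of vectors that extend to a consistent family with $\alpha_u\in L_u$ for all $u\ne v$. Then $M\cap L_v=\emptyset$. We claim that, for signed unit vectors $a,b$ in different coordinates,
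\begin{equation}\label{eq_exchange}
\beta,\ \beta+2a+2b\in M\quad\Longrightarrow\quad\beta+a+b\in M\ \text{ or }\ \{\beta+2a,\ \beta+2b\}\subset M.
\end{equation}

Take families $(\alpha_u)$ and $(\alpha'_u)$ extending the two given vectors. For $u\ne v$, cancel the sheets common to $\alpha_u$ and $\alpha'_u$, and pass from one to the other by replacing the remaining sheets one by one. Any subset of these replacements respects the capacities. A replacement changes two half-edges by $\pm1$, and we draw it as an arc with two signed endpoints on these half-edges. At $v$ draw four signed points representing $a,a,b,b$.

On each non-leaf edge the signs on the two halves have equal sums. So the points on that edge can be paired, each pair having opposite signs on one half or equal signs on the two halves. The arcs and the pairs form disjoint paths and cycles, and making the changes along any collection of them preserves consistency. The four points at $v$ are extremities of paths. If one path joins an $a$ to a $b$, it gives $\beta+a+b\in M$. Otherwise the paths containing the $a$'s give $\beta+2a\in M$, and those containing the $b$'s give $\beta+2b\in M$. This proves \eqref{eq_exchange}.

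Assume the sheet of capacity $2$ is $000$. The other cases follow by applying $x\mapsto2-x$ to two coordinates in what follows. The set $L_v$ consists of $(0,0,0)$ and the permutations of $(1,1,0)$ and $(2,1,1)$. If no capacity can be raised, then $M$ contains $(2,2,0)$, $(2,0,2)$ and $(0,2,2)$. Applying \eqref{eq_exchange} to the first two gives $(2,0,0)\in M$, and applying it to the first and third gives $(0,2,0)\in M$. A third application gives $(1,1,0)\in M$ or $(0,0,0)\in M$. This contradicts $M\cap L_v=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_two}]
By Lemma~\ref{lem_trivalent} we may assume $\G$ trivalent. Cutting every inactive non-leaf edge into two leaf edges changes neither $\G_\omega$ nor the existence of a summand. Some component of the resulting graph has no summand of degree $2$, so we may also assume that $K=\G_\omega$ is connected.

\emph{Step 1: random local summands with mean $\frac2d\omega_v$.}
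Let $d\ne4$. If only one sheet $s$ occurs at $v$, put $\alpha_v=2s$. If two occur, mark both and let $\alpha_v$ be their sum with probability $2/d$. If at least three occur, mark three of them, including all those of multiplicity one; this is possible since $d\ne4$. Let $\alpha_v$ be the sum of each pair of marked sheets with probability $1/d$. In the last two cases complete the distribution by taking $\alpha_v=2s$ with probability $(m(s)-1)/d$ for marked $s$, and $m(s)/d$ for unmarked $s$. The mean is as required, and $\alpha_v(h)$ is odd with probability $2/d$ for every active $h$.

For $d=4$ choose two of the four sheets uniformly at random. For active $h$, the value $\alpha_v(h)$ is then odd with probability $1/2$ if its label is odd, and $2/3$ if its label is $2$.

Put $p=2/d$ if $d\ne4$, and $p=2/3$ if $d=4$. Apply Proposition~\ref{prop_barrier} with these random vectors and the sets of Lemma~\ref{lem_enlarge}.

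\emph{Step 2: the sets with $\gamma_i>0$.}
Say that $F_i$ \textbf{splits} $v\in\N$ if $v$ has active half-edges both in $F_i$ and outside it. If $v$ is not split, then $\alpha_v(F_i)$ is always even. If it is split, then $F_i$ separates some active half-edge $h$ from the other active half-edges at $v$, and $\alpha_v(F_i)\equiv\alpha_v(h)\pmod 2$.

Suppose $\gamma_i>0$. When $d=4$, the same two statements hold for $\omega_v$. By \eqref{eq_parity} the number of split vertices at which $h$ has an odd label is then even. Each of them subtracts $1/2$ from $\gamma_i$, so there are none. Thus, for every $d$, the number $\alpha_v(F_i)$ is odd with probability $p$ at each split vertex.

As $\gamma_i>0$, the function $\pi_i$ vanishes at all vertices that are not split. Let it take the value $1$ at $j$ split vertices and the value $0$ at $j'$ of them. Then $j$ is odd and
\[
\gamma_i=1-j(1-p)-j'p.
\]
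Since $p\le2/3$, positivity forces $j=1$ and $j'=0$, so $\gamma_i=p$. Consequently at least $2/p$ of the sets $F_i$ split exactly one vertex. From now on we consider only these sets, and we call the split vertex $v_i$.

\emph{Step 3: finding the ends.}
Let $V_i$ be the set of endpoints of the active edges of $F_i$. At every vertex of $V_i$ other than $v_i$, all active half-edges belong to $F_i$. Put $D_i=V_i$ if two active half-edges at $v_i$ belong to $F_i$, and $D_i=V_i\setminus\{v_i\}$ if only one does. In both cases exactly one edge of $K$ leaves $D_i$, so $D_i$ contains an end.

At each vertex of $D_i$ more than half of the active half-edges belong to $F_i$, so the $D_i$ are pairwise disjoint. If $D_i$ contains a leaf, then $F_i$ contains a leaf edge, and this happens for at most one $i$. Hence $n(K)\ge2/p$.
\end{proof}

\subsection{Generators of degree six}

We use the following elementary fact. In a rooted forest one can choose a set of edges with any prescribed parities of valencies at the non-root vertices, by deciding the edges from the outside inwards.

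\begin{lem}\label{lem_half}
Let $\G$ be trivalent and $\omega\in\tau(\G)_6$. If every component of $\G_\omega$ contains a leaf, then $\omega$ has a summand of degree $3$.
\end{lem}
\begin{proof}
The set $Z$ of edges with odd labels is a disjoint union of cycles and of paths joining leaves. Call the components of $Z$, and the single vertices not on $Z$, \emph{clusters}. For a cluster $C$ without leaves, let $t(C)$ be half the sum of the labels of the even-labelled half-edges at $C$. This number is even if $C$ is a vertex outside $\G_\omega$.

Contract the clusters, and in the image of $\G_\omega$ choose a spanning forest rooted at clusters containing leaves. Inside this forest choose a set $Y$ of edges such that the number of half-edges of $Y$ at each leafless cluster $C$ is congruent to $t(C)$ modulo $2$. The edges of $Y$ are active and have even labels.

We first find local summands $\alpha_v=\frac12\omega_v+\varepsilon_v$ of degree $3$ such that $|\varepsilon_v|$ is $\frac12$ on $Z$, is $1$ on $Y$, and is $0$ elsewhere. If $v$ is not on $Z$, all its multiplicities have the parity of $t(v)$. So there are three cases.
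\begin{itemize}
\item All multiplicities are even, and $Y$ has zero or two half-edges at $v$. Take $\varepsilon_v=0$, or respectively $\varepsilon_v=s-s'$, where the sheets $s,s'$ occur in $\omega_v$ and differ at these two half-edges, as in \eqref{eq_differ}.
\item The multiplicities are $(3,1,1,1)$, and $Y$ has one or three half-edges at $v$. If it has one, say $h$, round $m(s)/2$ up when $s(h)=1$ and down otherwise. This gives $\varepsilon_v=\mathbf 1_h$. If it has three, take $\alpha_v=3s$, where $m(s)=3$. This gives $\varepsilon_v=2s-(1,1,1)$.
\item The vertex lies on $Z$. Exactly two sheets $s,s'$ have odd multiplicity, and they agree only at the half-edge $h$ outside $Z$. If $h$ is not in $Y$, take $\varepsilon_v=\frac12(s-s')$. Otherwise $h$ is active, so some sheet $s''$ with $s''(h)\ne s(h)$ has positive even multiplicity. Take $\varepsilon_v=\frac12(s+s')-s''$.
\end{itemize}

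Replacing $\alpha_v$ by $\omega_v-\alpha_v$ changes the sign of $\varepsilon_v$. Using these signs we make the family consistent along each path of $Z$, and along all but one edge of each cycle $C$ of $Z$. On the last edge of $C$ the two values differ by at most one. The sum of all entries of $\alpha_v$ over $v\in C$ is even, and by the choice of $Y$ the half-edges outside $Z$ contribute an even amount to it. So the last two values have the same parity, and are equal.

We may still change all the signs in a cluster simultaneously. Since $Y$ is a forest on the clusters, this lets us achieve consistency on $Y$. On the remaining edges $\varepsilon_v$ vanishes, so the family is consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_graph}(iii)]
Let $\omega$ be indecomposable of degree $6$. By Proposition~\ref{prop_two}, some component $K$ of $\G_\omega$ has $n(K)\ge6$, so $c(\G)\ge6$. If $K$ has no leaf, its ends contain six disjoint cycles. Otherwise they contain at least five. By Lemmas~\ref{lem_trivalent} and~\ref{lem_half}, there is then another component of $\G_\omega$, without leaves, and it contains a sixth cycle.
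\end{proof}

\subsection{Generators of degree two}

For trivalent graphs the next statement follows from the description of degree two generators in \cite{Ku}.

\begin{lem}
If $\tau(\G)$ has an indecomposable element $\omega$ of degree $2$, then $c(\G)\ge2$.
\end{lem}
\begin{proof}
Let $T$ be the set of inner vertices with an odd number of half-edges labelled $2$. It lies in $\G_\omega$. Suppose every leafless component of $\G_\omega$ contains an even number of vertices of $T$. Using a spanning forest, we find a set of active edges whose valency at an inner vertex is odd exactly on $T$. Together with the edges labelled $2$, it forms a summand of degree one, which is impossible.

So some leafless component $K$ of $\G_\omega$ contains an odd number of vertices of $T$. It contains a cycle. Consider the component of $\G$ containing $K$. If it has a leaf, join the leaf to the cycle by a shortest path. If not, it contains an even number of vertices of $T$, hence another leafless component of $\G_\omega$, and we join two disjoint cycles by a shortest path. Either way we obtain a $2$-candelabrum.
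\end{proof}

\section{The upper bound is sharp}\label{sect_sharp}

We finish the proof of Theorem~\ref{thm_graph} by constructing generators. Degree one is trivial. In each construction the edges outside the candelabrum are labelled $0$. Adding up the entries of a summand $\alpha$ over the vertices of one cycle shows that
\begin{equation}\label{eq_stem}
\text{$\alpha$ is even on the edge of the tree at any tip that lies on a cycle.}
\end{equation}

The construction for odd degrees uses the same parity effect as the caterpillar example in \cite[\S4]{BBKM}, and is analogous to Sylvester's graphs.

\begin{prop}
If $d\ge3$ is odd and $\G$ contains a $d$-candelabrum, then $\tau(\G)$ has an indecomposable element of degree $d$.
\end{prop}
\begin{proof}
For a half-edge $h$ of the tree at a vertex $v$, let $j(h)$ be the number of tips reached by leaving $v$ through $h$. The two halves $h,h'$ of an edge satisfy $j(h)+j(h')=d$. Label the edge by whichever of these two numbers is even, and label the cycles by $(d-1)/2$.

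This labelling $\omega$ has degree $d$. At a tip on a cycle it is $\frac{d-1}2(110+101)+000$, and the other vertices of the cycles are clear. At a vertex $v$ of the tree that is not a tip, the vector $p=(j(h)\bmod2)_h$ has an odd number of ones. Then $\omega_v$ is the sum over $h$ of $j(h)$ copies of the sheet obtained from $p$ by switching the entry $h$.

Suppose $\omega$ decomposes. One of the two parts, $\alpha$, has even degree $k\ge2$. For a half $h$ of a tree edge $e$, put $y(h)=\alpha(e)$ if $j(h)$ is even and $y(h)=k-\alpha(e)$ otherwise. Then $y(h)+y(h')=k$.

Let $v$ be a vertex of the tree that is not a tip. Every sheet has Hamming distance at least $1$ from $p$, and in any decomposition of $\omega_v$ the $d$ distances add up to $\sum_hj(h)=d$. So all of them equal $1$, and $\sum_hy(h)=k$ at $v$. Add these equations over all such $v$. These vertices span a subtree, with one edge fewer than vertices, so
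\[
\sum_{e\text{ at a tip}}\bigl(k-\alpha(e)\bigr)=k.
\]
Each term lies between $0$ and $d-\omega(e)=1$. By \eqref{eq_stem} all terms but at most one are even, hence zero. Thus $k\le1$, a contradiction.
\end{proof}

\begin{prop}
If $d\in\{2,4\}$ and $\G$ contains a $d$-candelabrum, then $\tau(\G)$ has an indecomposable element of degree $d$.
\end{prop}
\begin{proof}
For $d=2$, label the path by $2$ and the cycles by $1$. A summand of degree one would equal $1$ on the path, contrary to \eqref{eq_stem}.

For $d=4$, choose a tip on a cycle, and let $P$ be the path from it to the nearest branch vertex of the tree. Label $P$ by $4$ and the rest of the candelabrum by $2$. The rest of the tree consists of three branches meeting at a vertex $o$. At $o$ the labelling is $000+011+101+110$, or $1100+1010+1001+1111$ if $P$ ends there. In both cases this is its only decomposition into four sheets. At the other vertices the non-zero labels are $(2,2)$, $(4,4)$, $(2,2,2)$ or $(4,2,2)$, and each of these is a sum of four sheets.

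A summand $\alpha$ of degree $0<k<4$ equals $k$ on $P$, so $k=2$ by \eqref{eq_stem}. Its parity is then constant along each of the three branches. At least two of them end on cycles, so $\alpha$ is even on these, and by parity at $o$ it is even on the third. But $\alpha_o$ is a sum of two distinct sheets, so it has an odd entry.
\end{proof}

This completes the proof of Theorem~\ref{thm_graph}. Corollary~\ref{cor_graph} follows from it and Theorem~\ref{thm_even}.

\section{Examples on small graphs}\label{sect_examples}

The \textbf{$g$-caterpillar} of \cite{BBKM} is a caterpillar tree with $g+1$ leaves, with loops attached to $g$ of them. It has $c(\G)=g+1$. By Corollary~\ref{cor_graph} and Theorem~\ref{thm_graph}(iii), its largest generating degree for $g=1,\dots,5$ is $2,3,4,5,5$, which agrees with the computations in \cite[\S6]{BBKM}. In particular, the smaller alternative in Corollary~\ref{cor_graph} occurs both for $c(\G)=3$ and for $c(\G)=6$. The next two examples show that the larger one occurs too.

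\begin{ex}
Attach a loop to each leaf of a tripod, subdivide one loop, and attach a leaf edge at the new vertex. This graph has $c(\G)=3$. Label the leaf edge by $4$ and all other edges by $2$, obtaining an element of degree $4$. A summand of degree $k$ equals $k$ on the only leaf edge, so $k$ is even. If $k=2$, parity makes the summand even on all three edges of the tripod. This is impossible, because the four sheets at the centre are distinct. So the element is indecomposable.
\end{ex}

A generator of degree $6$ on a graph with $g=6$ is displayed in \cite[\S6]{BBKM}. We give one with a proof.

\begin{ex}\label{ex_six}
Join a vertex $o$ to vertices $v_1,v_2,v_3$ by edges labelled $4$. Give each $v_i$ two more edges, labelled $4$ and $2$, each ending in a loop labelled $3$. Subdivide one loop and attach a leaf edge labelled $6$ at the new vertex. This is an element of degree $6$ on a graph with $g=c(\G)=6$.

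As before, every summand has even degree. So if the element decomposes, it has a summand $\alpha$ of degree $2$, and by parity $\alpha$ is even on every bridge. At $v_i$ we have
\[
(4,4,2)=3\cdot110+101+011+000,
\]
and the only even local summand of degree $2$ is $(2,2,0)$. Hence $\alpha_o=(2,2,2)$, which is not a sum of two sheets. So the element is indecomposable.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm_pairs}]
Even degrees $d\ge8$ are excluded by Theorem~\ref{thm_even}. For the other degrees the condition $g\ge d-1$ is necessary by \cite[Thm~1.1]{BBKM}, and $g\ge6$ is necessary for $d=6$ by Theorem~\ref{thm_graph}(iii).

Conversely, degree one occurs for every graph. For $d\ne6$ the $g$-caterpillar has all the listed degrees, by Theorem~\ref{thm_graph}. For $d=6$ take Example~\ref{ex_six} and add $g-6$ loops labelled $0$.
\end{proof}

\end{document}
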